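# Universal Gates at Optimal Cost for Repetition Cat Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repetition codes of cat qubits admit a universal set of bias-preserving logical gates, but the known Toffoli constructions use at least of order $n^2$ physical gates at code length $n$. We determine the optimal cost under geometric locality. On a $D$-dimensional lattice, we construct a universal set of logical gates that use $O(n)$ cat qubits for $O(n^{1/D})$ time steps. We prove that, below a constant phase-flip threshold, they fail with probability $e^{-\Omega(n)}$. In the plane, a Toffoli gate thus takes $O(n^{3/2})$ gates and $O(\sqrt n)$ steps. We also prove that any local circuit, even with arbitrary gates, measurements and feedback, needs $\Omega(\log^{1+1/D}(1/\varepsilon))$ gates to perform a Toffoli or Hadamard gate on these codes with error $\varepsilon$. The two bounds match up to a constant factor in every dimension.

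## I. Introduction

Error correction makes long quantum computations possible, and it also accounts for most of the hardware they need. One way to lower this cost is to build qubits in which one type of error is already rare. In a cat qubit stabilized by two-photon dissipation, bit flips are exponentially suppressed in the mean photon number [1], and CNOT and Toffoli gates can be designed to keep this noise bias [2,3]. Guillaud and Mirrahimi showed that a repetition code against phase flips then carries a universal set of protected gates [2].

The expensive member of this set is the Toffoli gate. At code length $n$, the round-robin circuit of Ref. [2] applies $n^2$ physical Toffoli gates and couples distant qubits. Its threshold was left open there, and two versions of it were later studied numerically [4]. The planar architectures of Refs. [5,6] instead prepare a Toffoli state by measuring a Clifford operator $\Theta(n)$ times. This also takes $\Omega(n^2)$ gates, and has no threshold by itself [5]. High-rate phase-flip codes [7] and unfolded distillation [8] have since greatly reduced the cost at practical sizes; see Ref. [9] for a review. To our knowledge, no planar gate set on these codes was known to reach an error $e^{-\Omega(n)}$ with $o(n^2)$ gates. The lower bounds that we know of are at most linear in $n$ and concern unitary circuits [10].

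Is the quadratic cost necessary, and if not, what is the least that a local architecture must pay? We show that the answer is $\Theta(n^{1+1/D})$ gates in dimension $D$. The quadratic cost is optimal on a line, and can be beaten in the plane. Our construction has a proven threshold and prepares no magic states.

The construction builds on several earlier ideas. A transversal gate between two code blocks and a cat state goes back to Shor [11]. Multiplying shared secrets with a code and its dual is due to Cramer, Damgård and Maurer [12], and the link between phase noise and classical leakage is developed in Ref. [13]. With unrestricted connectivity, good quantum LDPC codes now give very efficient universal gates even under unbiased noise [14], so the nonlocal circuit of Sec. V is only an ingredient here. Routing an LDPC code whose qubits are encoded in an inner code is the principle of the hierarchical memories of Ref. [15], which pay polylogarithmic factors for an inner surface code. We avoid such factors by using an inner code of linear distance and making its failures pure phase flips. Our lower bound cuts the lattice into cells, as do the bounds on local memories of Ref. [16].

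Section II fixes the model, and Sec. III states the results and the overall scheme. Section IV constructs bias-preserving operations on small blocks, and Sec. V gives the circuit that these blocks execute. Section VI analyzes the errors. We discuss implementation in Sec. VII and conclude in Sec. VIII. The lower bound is proved in the Appendix.

## II. Cat qubits as qubits with biased noise

*Operations.* We treat each cat qubit as a two-level system with the bias-preserving operations
$$\mathcal S=\{\mathcal P_{|+\rangle},\mathcal P_{|0\rangle},\mathcal M_X,\mathcal M_Z,X,Z,\mathrm{CNOT},\mathrm{Toffoli}\}.$$
Compared with Ref. [2], we add the preparation of $|0\rangle\approx|\alpha\rangle$ and the measurement of $Z$. Both are standard in later architectures [5,9], and their errors count as bit flips.

The qubits sit on the sites of $\mathbb Z^D$, with a constant number per site. Each operation acts within one site or two adjacent sites. Pauli gates may be conditioned on earlier outcomes. As in Ref. [4], classical processing is noiseless and instantaneous.

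*Noise.* Every operation, including waiting, is a *location*. The faulty locations are local stochastic with strength $p$: any given set $W$ of locations is entirely faulty with probability at most $p^{|W|}$. They suffer an arbitrary joint process whose Kraus operators are linear combinations of products of $Z$ on their qubits. The fault acts before a measurement and after any other operation. Bit flips are added at the end of Sec. VI.

Following the weight-enumerator method [17], we call an event *$q$-rare* if it forces some member of a fixed family of sets $W$ to be entirely faulty, where $\sum_W p^{|W|}\le q$. Its probability is then at most $q$. These bounds add under unions. They multiply under intersections when the families involve disjoint sets of locations.

*Repetition cat qubits.* The encoding $V_n$ sends $|\pm\rangle$ to $|\pm\rangle^{\otimes n}$. Equivalently, $V_n|x\rangle$ is the uniform superposition of the bit strings of parity $x$. We write $Z(e)=\bigotimes_i Z^{e_i}$ and call $|e|$ the weight of this error. The logical operators are $Z_L=Z^{\otimes n}$ and $X_L=X_i$, for any $i$.

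Once the outcomes are fixed, together with a product of $Z$ operators at each faulty location, a circuit is a linear map $K$, which we call a *branch*. By linearity it suffices to study branches. A circuit *implements* $U$ on the input error $e$, with output errors of weight $w$, if every branch satisfies
$$K\,Z(e)\,V=\sum_{e'}c_{e'}\,Z(e')\,V\,U, \tag{1}$$
where each $e'$ has weight at most $w$ on each logical qubit. Here $V$ encodes all the logical qubits involved, and $U$ is a unitary, a prepared ket, or the bra of the reported outcome. Equation (1) covers entangled inputs and is stable under composition. If $w<n/2$, ideal decoding recovers the exact output.

## III. From cat qubits to optimal logical gates

**Theorem 1.** *For every $D\ge1$ there are constants $p_0,c>0$ and $0<\eta_*\le1/4$, and an infinite sequence of lengths $n$ with bounded consecutive ratios, with the following property. For $p\le p_0$, the identity and every operation of $\mathcal S$ have a local logical version on repetition cat qubits of length $n$ that*

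1. *uses $O(n)$ cat qubits, $O(n^{1/D})$ time steps and $O(n)$ physical Toffoli gates;*
2. *outside an $e^{-cn}$-rare event, implements the operation on all input errors of weight at most $\eta_*n$, with output errors of weight at most $\eta_*n$.*

*The classical computations take polynomial time.*

This set is universal. A Toffoli gate with target $|-\rangle$ is a CZ gate. Applying it to $|\psi\rangle|+\rangle$ and measuring the first qubit in the $X$ basis leaves $H|\psi\rangle$, up to a known $X$ [2]. The Hadamard and Toffoli gates are universal [18].

For the converse we allow far more. An operation may be any quantum instrument on at most three qubits whose coordinates differ by at most $r$, and it may be chosen using all earlier outcomes. There are at most $\rho$ qubits per site, and any number of ancillas start in a product state. Each qubit independently suffers a $Z$ flip with probability $p\le1/2$ at the start and after each time step.

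Each output code is decoded ideally, by a $Z$ correction that may depend on its syndrome and on the outcomes of the circuit. The *logical error* is half the diamond distance to the ideal gate.

**Theorem 2.** *Suppose that such a circuit performs a logical Hadamard or Toffoli gate on repetition codes of any length and layout, with at most $G\ge1$ multiqubit operations in every run. Then its logical error satisfies*
$$\varepsilon\ \ge\ \frac{p^{\,t}}{101},\qquad t=(6Dr+2^D\rho)\,G^{D/(D+1)}. \tag{2}$$

Letting $p\to0$ shows that some set of at most $t$ phase flips causes a logical error. The bound also covers any magic state factory contained in the circuit.

The noise of Theorem 2 is local stochastic with strength $O(p)$. We can therefore apply Theorem 1 with $n=\Theta(\log(1/\varepsilon))$ and obtain the following.

**Corollary.** *Fix $D$ and a small enough $p>0$. As $\varepsilon\to0$, the least number of local multiqubit gates for a logical Toffoli or Hadamard gate with error $\varepsilon$ is $\Theta(\log^{1+1/D}(1/\varepsilon))$. Among circuits on $O(\log(1/\varepsilon))$ qubits, the least depth is $\Theta(\log^{1/D}(1/\varepsilon))$.*

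| Logical Toffoli gate | Geometry | Gates | Depth | Phase-flip threshold |
|---|---|---|---|---|
| Round robin [2,4] | long-range | $\Omega(n^2)$ | $\Omega(n)$ | numerical |
| Measured Toffoli state [5,6] | planar | $\Omega(n^2)$ | $\Omega(n)$ | none by itself |
| Theorem 1, $D=2$ | planar | $O(n^{3/2})$ | $O(\sqrt n)$ | proven |
| Any circuit with error $e^{-\Omega(n)}$ | planar | $\Omega(n^{3/2})$ | $\Omega(\sqrt n)$ on $O(n)$ qubits | – |

*Table I. Cost of a logical Toffoli gate on repetition cat qubits of length $n$.*

*Overall scheme.* We split the $n$ qubits into $N$ blocks of length $m=\Theta(\log n)$, using $V_n=V_m^{\otimes N}V_N$. The blocks execute a constant-depth nonlocal circuit that tolerates $\Omega(N)$ phase faults. They are routed across the lattice in time $O(n^{1/D})$, and each fails with probability at most $e^{-m}$. The total failure probability is then $e^{-\Omega(Nm)}$, provided that a failing block never produces a logical bit flip.

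*A code and its dual.* We use the following published result, which holds for quantum Tanner codes [19]. There are a constant $0<\delta<1/2$ and an infinite family of CSS codes $Q$ such that:

- consecutive lengths $M$ have bounded ratios, and each code has $k\ge1$ logical qubits;
- the check matrices $H_X,H_Z$ have bounded row and column weights;
- for either error type, a polynomial-time decoder recovers every error of weight at most $\delta M$ from its exact syndrome, up to a stabilizer.

Let $Q'$ be the code with $H_X$ and $H_Z$ exchanged. Choose logical representatives $u_i\in\ker H_Z$ and $v_j\in\ker H_X$ with $u_i\cdot v_j=\delta_{ij}$. The state $|x\rangle$ of $Q$ is the uniform superposition of the words $a\in\sum_i x_iu_i+\mathrm{row}(H_X)$. The state $|y\rangle$ of $Q'$ is that of the words $b\in\sum_j y_jv_j+\mathrm{row}(H_Z)$. For all such words,
$$a\cdot b=x\cdot y,\qquad v_1\cdot a=x_1,\qquad u_1\cdot b=y_1. \tag{3}$$
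Since every $X_i$ acts as $X_L$ on a repetition code, Eq. (3) gives two gates of depth one.

**(T)** The $M$ Toffoli gates with controls $a_i,b_i$ and distinct targets in a repetition code add $x\cdot y$ to its logical qubit.

**(C)** CNOT gates from the support of $v_1$ to distinct qubits of a repetition code form a logical CNOT controlled by $x_1$. The same holds for $Q'$ with $u_1$ and $y_1$.

## IV. Bias-preserving operations on blocks

A *tile* is a cube of $m=s^D$ sites. A *block* is a repetition code of length $m$ laid along a snake path through a tile, with an ancilla for each check $X_iX_{i+1}$. We call the different qubits of a site its *layers*, so that several blocks can share a tile. Unused qubits rest in $|0\rangle$. We fix a small constant $\eta\le1/12$, and call a block *clean* if its error has weight at most $\eta m$.

*Transport.* A transport consists of $T\ge m$ rounds. In each round, every check is measured with an ancilla in $|+\rangle$ that controls two CNOT gates. The block then either stays in place or is shifted by one site into empty layers. Each SWAP in the shift is made of three CNOT gates.

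To decode, consider the $m\times T$ grid with vertices $(i,\tau)$, whose rows are the rounds. Label each horizontal edge by the corresponding check outcome, and each vertical edge by $0$. Find bits $\hat e_{i,\tau}$ whose differences along edges disagree with as few labels as possible. This is a minimum-weight matching problem [20].

The solution is defined up to a global flip. We fix it either by the *majority rule* $|\hat e_{\cdot,1}|\le m/2$, which is the default, or by the *pinned rule* $\hat e_{1,1}=0$. Finally, we apply $Z(\hat e_{\cdot,T})$.

**Lemma 1.** *For $p\le p_0(\eta)$, each transport has a $Te^{-2m}$-rare event, called bad, and two $\eta$-rare events $\mathcal E_{\rm in},\mathcal E_{\rm out}$, all involving only its own locations. If the transport is not bad, then for every $e$ each branch maps $Z(e)V_m$ to a multiple of $Z(e')V_mZ^{\sigma_0}$, with $|e'|\le\eta m$ and $\sigma_0\in\{0,1\}$. Moreover:*

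*(a) under the majority rule, $\sigma_0=0$ if $|e|\le m/4$;*

*(b) under the pinned rule, $\sigma_0=0$ if $e_1=0$ and $\mathcal E_{\rm in}$ does not occur;*

*(c) $e'_1=0$ unless $\mathcal E_{\rm out}$ occurs.*

*Proof.* We use a contour argument of the type in Ref. [20]. In the $X$ basis the circuit is classical, and its outcomes are the same for both logical states. Let $e_{i,\tau}$ be the error on qubit $i$ at the start of round $\tau$, and put $\sigma=e+\hat e$.

Call an edge *wrong* if its label differs from the difference of $e$ across it. This requires a fault among a bounded set of locations, and we call the edge *suspect* if that set contains a fault. Each location belongs to boundedly many such sets, so any set of edges contains a constant fraction whose sets are disjoint. Hence the event that at least half of $h$ given edges are suspect is $(\theta/3)^h$-rare, where $\theta\to0$ as $p\to0$.

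The edges across which $\sigma$ changes split into disjoint minimal cuts, which we call *walls*. Each wall is a simple cycle of the planar dual. On a wall, $\hat e$ disagrees with exactly the labels that are not wrong. Flipping $\hat e$ on one side of the wall cannot improve it, so at least half of the edges of each wall are suspect.

There are at most $4mT\,3^h$ simple dual cycles of length $h$. The existence of a half-suspect cycle of length at least $m$ is therefore $8mT\theta^m$-rare, for $\theta\le 1/2$. We declare this event bad.

A wall of length $h<m$ leaves some row and some column uncut. All uncut rows and columns lie on the same side of it. Let $S$ be the other side. Every vertex of $S$ lies in a cut row and a cut column. Thus $S$ meets each row in at most $h$ vertices, and the wall contains an edge of every row that $S$ meets. Summing over the walls gives
$$\sigma=\sigma_0+\sum_S\mathbf 1_S$$
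for a constant $\sigma_0$.

Suppose that $\sigma\ne\sigma_0$ on more than $\eta m/2$ vertices of the last row. Then some family of walls containing edges of that row has total length $h>\eta m/2$. We can specify the family by choosing one such edge per wall and following each wall from the outer face back to it. There are at most $2^m3^h$ choices. The existence of such a half-suspect family is therefore $2^{m+1}\theta^{\eta m/2}$-rare. We declare it bad, and do the same for the first row.

We also declare it bad if the faults in the last round and the correction can affect more than $\eta m/2$ data qubits. This event is $2^{O(m)}p^{\Omega(\eta m)}$-rare. For small $p$, the bounds on all bad events sum to at most $Te^{-2m}$.

The output error is $\sigma_{\cdot,T}$ plus the effect of these last faults, which proves the main statement. For (a), $\sigma_0=1$ would give $|\hat e_{\cdot,1}|\ge m-m/4-\eta m/2>m/2$.

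If the corner $(1,1)$ lies in a set $S$ whose wall has length $h$, that wall contains one of the first $h$ edges of the first row. The existence of such a half-suspect wall is $\sum_h h\theta^h$-rare. We take this event as $\mathcal E_{\rm in}$. Outside it, $\sigma_{1,1}=\sigma_0$, which gives (b). For (c), we use the corner $(1,T)$ and add the $O(1)$ last locations that affect qubit 1. ∎

*Transversal operations.* Blocks in the same tile support all operations of $\mathcal S$ except the Toffoli gate in constant depth. The CNOT is transversal, and the preparations are products. The measurement $\mathcal M_X$ takes a majority, and $\mathcal M_Z$ takes a parity.

We call such an operation bad if it has more than $\eta m$ faults, which is $e^{-2m}$-rare for small $p$. Otherwise, clean inputs give correct outcomes and output errors of weight at most $3\eta m\le m/4$. The next transport then cleans the outputs, by Lemma 1(a).

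The preparation of $|0\rangle$ needs a different argument. The state $|0\rangle^{\otimes m}$ is a superposition of states $Z(e)V_m|0\rangle$ with arbitrary $e$. A transport still cleans it, because $Z^{\sigma_0}|0\rangle=|0\rangle$.

*Failures are phase flips.* We call a circuit for a gate or a preparation *block bias preserving* if it satisfies Eq. (1) for all input errors and all phase faults, with no restriction on the weight of $e'$.

For a gate, it suffices that every branch act correctly on the parities of computational basis states. Indeed, $KZ(e)V|x\rangle$ then lies in the parity sector of $VU|x\rangle$. The latter state has nonzero amplitude throughout its sector, and different $x$ give different sectors. Hence a single diagonal operator maps $VU|x\rangle$ to $KZ(e)V|x\rangle$ for all $x$. The same argument applies to $\mathcal P_{|0\rangle}$. For $\mathcal P_{|+\rangle}$ the property is automatic, since $V|+\rangle$ has full support.

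Transports and transversal operations meet this criterion. A failed block measurement is also a phase fault. It acts on the logical qubit as a linear form. For $\mathcal M_X$, any linear form is the reported bra times a diagonal operator. For $\mathcal M_Z$, the form is proportional to the reported bra.

*Toffoli gate on blocks.* Because $m$ is only logarithmic in $n$, this gate may be slow.

**Lemma 2.** *For small enough $\eta$ and $p\le p_0(\eta)$, there is a block bias preserving Toffoli gate that uses $O(m)$ connected tiles, $\mathrm{poly}(m)$ time steps and $O(m)$ physical Toffoli gates. Outside a $\mathrm{poly}(m)e^{-2m}$-rare event, it implements the gate on clean inputs with clean outputs.*

*Proof.* We first define a *bare* Toffoli gate on three blocks that have been transported to one tile. In each block, measure qubits $2,\dots,m$ in the $Z$ basis, and flip qubit 1 if their parity is odd. This maps $Z(e)V_m$ to a multiple of $Z^{e_1}$. Apply a physical Toffoli gate to the three remaining qubits. Then reset the other qubits to $|0\rangle$, and run a transport with the pinned rule on each block. This re-encodes the state, because
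$$|\psi\rangle|0\rangle^{\otimes(m-1)}\ \propto\sum_{e:\,e_1=0}Z(e)V_m|\psi\rangle .$$

Call the bare gate *flawed* if an incoming transport has $\mathcal E_{\rm out}$, an outgoing one has $\mathcal E_{\rm in}$, or one of the $O(1)$ intermediate locations on the remaining qubits is faulty. This event is $7\eta$-rare for small $p$. Faults on the measured and reset qubits have no effect. When no transport is bad, Lemma 1 shows that the outputs are clean. The gate is then exact if it is not flawed, and exact up to a diagonal logical error on its three blocks otherwise.

Now take $Q$ of length $M$ with $m\le M=O(m)$, and run the following circuit, in which every qubit is a block.

1. Encode the two controls in the first logical qubits of $Q$ and $Q'$, with the other logical qubits in $|0\rangle$. Encode the target in a repetition code of length $M$. These encoders are CNOT circuits with auxiliary inputs $|0\rangle$ and $|+\rangle$.
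2. Apply (T), using $M$ bare Toffoli gates.
3. Measure the $X$-type generators of the three codes, and apply the decoded $Z$ corrections.
4. Undo the encoders, and measure out the auxiliary blocks.

We perform these $\mathrm{poly}(m)$ operations one at a time, with transports in between. Outside a $\mathrm{poly}(m)e^{-2m}$-rare event, no transport or transversal operation is bad. The circuit is then correct unless more than $\delta M$ bare gates are flawed. Their flaws involve disjoint locations, so this event is $2^M(7\eta)^{\delta M}$-rare. For small $\eta$, this bound is at most $e^{-2m}$.

Finally, consider arbitrary phase faults. Every component, including the bare gate, acts correctly on block parities. Step 1 therefore produces words $a,b$ with $a\cdot b=x_1y_1$, and step 2 adds this bit to the parity of the target. Step 3 can add $X$-type generators to the three words. This changes neither $v_1\cdot a$, nor $u_1\cdot b$, nor the parity of the target. Step 4 returns these three bits to the data blocks. The circuit is thus block bias preserving. ∎

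## V. Universal set of logical gates

We now give the *outer circuit*, whose qubits will be replaced by blocks. Geometry is ignored in this section.

**Lemma 3.** *There are constants $\eta_0,\delta_0,\Lambda>0$ such that, for all large $N$, the identity and every operation of $\mathcal S$ have a logical version on repetition codes of length $N$ with $O(N)$ qubits and constant depth. If the input errors have weight at most $\eta_0N$ and there are $f\le\delta_0N$ faults, it implements the operation with output errors of weight at most $\Lambda f$.*

*Proof.* We treat error correction first, then the simple operations, and finally the Toffoli gate.

*Error correction.* Take a graph on the $N$ qubits with bounded degree $\Delta$ and constant spectral gap $\gamma$ [21]. Every real vector $w$ with mean $\bar w$ then satisfies
$$\sum_{ij}(w_i-w_j)^2\ge\gamma\sum_i(w_i-\bar w)^2, \tag{4}$$
where the left sum runs over the edges. Measure $X_iX_j$ once on every edge, with outcome $o_{ij}=\pm1$. If $\xi\in\{\pm1\}^N$ is the initial $X$-basis configuration, then $o_{ij}=\xi_i\xi_j$ on all but $g=O(f)$ edges.

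Let $w$ minimize $\sum_{ij}(w_i-o_{ij}w_j)^2$ subject to $\sum_iw_i^2=N$, and put $\hat\xi_i=\mathrm{sign}(w_i)$. This is an eigenvector problem, and a constant-factor approximation suffices. The choice $w=\xi$ shows that the minimum is at most $4g$.

Let $\lambda$ be the mean of the $|w_i|$. Since $\big||w_i|-|w_j|\big|\le|w_i-o_{ij}w_j|$, Eq. (4) gives
$$N(1-\lambda^2)=\sum_i(|w_i|-\lambda)^2\le4g/\gamma .$$
For small $\delta_0$ we get $\lambda^2\ge1/2$. At most $32g/\gamma$ vertices then have $|w_i|<\lambda/2$. Among the edges that avoid these vertices, each one with $\hat\xi_i\hat\xi_j\ne o_{ij}$ contributes at least $1/2$ to the minimized sum. There are at most $8g$ of them.

Thus $\hat\xi_i\xi_i$ changes sign across at most $9g+32\Delta g/\gamma$ edges. Applying Eq. (4) to this vector shows that $\hat\xi$ is within $O(f)$ positions of $\pm\xi$.

Choose the global sign so that at most half of the $\hat\xi_i$ are negative, and apply $Z$ at those positions. Any input error is reduced to weight $O(f)$, up to $Z_L$. For small $\delta_0$, no $Z_L$ arises if the input error has weight at most $N/4$.

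*Simple operations.* Error correction applied to $|0\rangle^{\otimes N}$ prepares the logical $|0\rangle$, on which $Z_L$ is trivial. The other operations, except the Toffoli gate, are transversal as in Sec. IV. We follow each of them by error correction.

*Operations on $Q$ and $Q'$.* Take $Q$ with $\Omega(N)\le M\le N$. Besides (C), (T) and logical Pauli gates, we need two operations, which we describe for $Q$.

To prepare $|+\rangle^{\otimes k}$, start from $|+\rangle^{\otimes M}$ and measure the $Z$-type generators with ancillas in $|0\rangle$. Phase faults cannot corrupt these outcomes. We can therefore cancel the syndrome exactly with $X$ gates.

To measure all logical $X$ operators, measure every qubit in the $X$ basis and decode the resulting word. This is correct when the phase error has weight at most $\delta M$.

*Toffoli gate.* Gate (T) adds the whole inner product $x\cdot y$. The first two steps below remove the unwanted terms by putting $k-1$ logical qubits of $Q$ in $|0\rangle$. All transfers are one-bit teleportations [22].

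1. Prepare $Q'$ in $|+\rangle^{\otimes k}$. Measure its first logical $Z$, using (C) onto a logical $|0\rangle$ followed by $\mathcal M_Z$. A Pauli correction leaves $|0\rangle|+\rangle^{\otimes(k-1)}$.
2. Prepare $Q$ in $|+\rangle^{\otimes k}$. Apply the phase $(-1)^{x\cdot y}$, using (T) with a logical $|-\rangle$ as target. Measure $Q'$ in the $X$ basis, and apply the outcomes as logical $X$ corrections on $Q$. This teleports the state through $H^{\otimes k}$, so $Q$ now holds $|+\rangle|0\rangle^{\otimes(k-1)}$.
3. Apply (C) from $Q$ to the first control, measure that control with $\mathcal M_Z$, and correct by a logical $X$. Its state is now in the first logical qubit of $Q$. Move the second control in the same way into a fresh copy of $Q'$, prepared in $|+\rangle^{\otimes k}$.
4. Apply (T) to the target. It adds $x\cdot y=x_1y_1$.
5. Apply (C) from each of $Q$ and $Q'$ to a fresh logical $|0\rangle$. Measure $Q$ and $Q'$ in the $X$ basis, and use the first logical outcome of each as a $Z_L$ correction. The controls are now back in repetition codes.
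6. Correct errors on the three outputs.

Conjugation by a layer of $X$, CNOT and Toffoli gates keeps an operator diagonal and at most triples its support. The depth is constant, and each preparation leaves errors of weight $O(f)$. All errors therefore remain combinations of $Z$ strings of weight $O(\eta_0N+f)$.

For small $\eta_0$ and $\delta_0$, this weight is below both $\delta M$ and $N/4$. All decoded outcomes are then correct, and step 6 leaves errors of weight $O(f)$. ∎

## VI. Error analysis

We now prove Theorem 1 by a level reduction in the style of Ref. [23].

*Layout.* For large integers $L$, take
$$N=L^D,\qquad s=\lceil(2\ln N)^{1/D}\rceil,\qquad m=s^D,\qquad n=Nm .$$
Use a cubic array of $O(N)$ tiles, each with a constant number of slots for blocks. Replace every qubit of the outer circuit by a block.

Before each layer of the outer circuit, permute the blocks so that the operands of each gate share a tile. Any permutation of the slots takes $O(L)$ rounds of exchanges within a tile or between adjacent tiles. This follows from the routing bounds for paths, complete graphs and Cartesian products [24].

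An exchange takes $O(s)$ rounds of transport. Giving each slot its own spare layers for each direction of motion prevents collisions. The permutation therefore takes $O(Ls)=O(n^{1/D})$ time steps.

For the Toffoli gates, cut a snake path through the array into segments of $\Theta(m)$ tiles. Each segment has extra layers that hold one copy of the workspace of Lemma 2. It treats its $O(m)$ gates in turn, in time $\mathrm{poly}(m)=o(n^{1/D})$.

Between two outer locations, each block undergoes a single transport, which includes all its routing and waiting and is padded to last at least $m$ rounds. We also begin and end with transports. The outer circuit has constant depth and $O(N)$ Toffoli gates, so the resource counts of Theorem 1 follow.

*Reduction to the outer circuit.* A *unit* is an outer location together with the transports of its outputs. The initial transports count as units of idle locations. A unit is *bad* if one of its components is bad, or if the exceptional event of Lemma 2 occurs in it.

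There are $O(N)$ units, on disjoint sets of locations. Each bad event is $O(n)e^{-2m}$-rare. Since $e^m\ge N^2$, it is $e^{-m}$-rare for large $n$.

Declare an outer location faulty if its unit is bad, or if a bad unit supplies one of its inputs. Then $\beta$ bad units give $f\le4\beta$ outer faults.

An input error of weight at most $\eta_*n$ exceeds $m/4$ on at most $4\eta_*N$ blocks of each logical qubit. Only on these blocks can an initial transport that is not bad leave a logical $Z$. We count those as the input error of the outer circuit.

We claim that, after each outer layer, every branch is a linear combination of terms
$$Z(e)\,V_m^{\otimes}\,K_{\rm out}.$$
Here $K_{\rm out}$ is a branch of the outer circuit with phase faults only at faulty locations, and $e$ is clean on every block produced by a unit that is not bad.

The proof is by induction on the layers. A location that is not faulty has clean inputs, so Sec. IV shows that it acts ideally and leaves clean outputs. At a faulty location, block bias preservation gives the ideal operation followed by arbitrary $Z$ strings. If its unit is not bad, Lemma 1 turns these strings into clean errors and logical $Z$ operators. The latter form a phase fault at that location. Failed measurements are also phase faults, as shown in Sec. IV. This proves the claim.

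*Failure probability.* Choose the constants in the following order:

- $\eta_*=\min(\eta_0,1)/4$;
- $\eta\le\min(\eta_*/2,1/12)$, small enough for Lemma 2;
- $p_0=p_0(\eta)$;
- $\delta_1>0$ with $4\delta_1\le\delta_0$ and $(4\Lambda+3)\delta_1\le\eta_*/2$.

If $\beta\le\delta_1N$, Lemma 3 applies to every $K_{\rm out}$, and the logical operation is correct. On each output, at most $4\Lambda\beta$ blocks carry an outer $Z$ error, and at most $3\beta$ blocks are not clean. The total weight is at most
$$(4\Lambda+3)\beta m+\eta n\le\eta_*n .$$
The event $\beta>\delta_1N$ is $2^{O(N)}e^{-m\delta_1N}$-rare, and this is at most $e^{-\delta_1n/2}$ for large $n$. Theorem 1 follows with $c=\delta_1/2$. ∎

*Bit flips.* Suppose that each location also suffers a bit flip with probability at most $p_X$. A computation with $\mathcal N$ local logical operations, including idle ones, then fails with probability at most
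$$\mathcal N\left[e^{-cn}+O(n^{1+1/D})\,p_X\right].$$
As in Refs. [2,4], the second term must be controlled by the size of the cats while $p$ stays below threshold.

## VII. Toward experimental implementation

The layers are only a convenience. They can be flattened to one qubit per site, with gates mediated by boundedly many SWAPs. Each such gate then acts on neighboring qubits, or on three consecutive ones. This costs constant factors and keeps the noise local stochastic and diagonal. Apart from $Z$-basis preparation and readout, no physical operation beyond those of Ref. [2] is needed.

The result is asymptotic. The constants inherited from quantum Tanner codes are large, and we have not estimated the threshold. We claim no advantage over Refs. [5–8] at the code sizes of current experiments. We have also neglected the duration of classical decoding.

## VIII. Conclusions

A universal gate set on repetition cat qubits, with logical phase-flip error $e^{-\Theta(n)}$, costs $\Theta(n^{1+1/D})$ local gates per Toffoli gate. In the plane this improves the previous $n^2$ to $n^{3/2}$, with a linear number of cat qubits and a proven threshold. No choice of local gates, measurements or feedback improves the exponent further.

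Two questions remain open. The first is whether small codes can deliver part of this gain at practical sizes. The second is whether many gates performed together can be cheaper per gate, since Theorem 2 concerns a single gate.

## Appendix: A no-go theorem for cheaper local gates

We prove Theorem 2. The idea is that dephasing all gates that cross a grid splits the circuit into independent cells. A Hadamard gate then stores the input value of $X$ in the $Z$ parities of the cells, and some single cell reveals it. A phase flip on all outputs of that cell is then harmful.

A *slot* is a qubit at one of the times when it may be flipped. We use only the noise in the slots adjacent to multiqubit operations and in the final slots of the output qubits. All other noise may be absent.

*Reduction to the Hadamard gate.* Given a Toffoli circuit, prepare its second control in $|+\rangle^{\otimes n}$ and its target in $|-\rangle^{\otimes n}$. At the end, measure all output qubits of the first control and of the target in the $X$ basis. These outcomes determine the decoded logical $X$ value of the first control. Use it to apply an $X$ correction to the second control. This gives a Hadamard circuit with no additional multiqubit operation and no larger error.

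*Setup.* Refine the measurement record $\mu$ so that it specifies one Kraus operator for each operation, and a final outcome for each discarded qubit. Let $g$ be the pattern of flips, with probability $P(g)$. Let $K_{\mu,g}$ be the resulting map from the logical input to the output qubits.

The ideal decoder can be written as a unitary $W_\mu$ from the output qubits to a logical qubit and a syndrome register. It satisfies $W_\mu Z_L=ZW_\mu$. Decompose
$$W_\mu K_{\mu,g}=H\otimes\chi_{\mu,g}+E_{\mu,g},$$
where $\chi_{\mu,g}$ is a vector of the syndrome register, and $E_{\mu,g}$ is orthogonal to all maps $H\otimes\chi$ in the Frobenius inner product. Let $\varepsilon'\le\varepsilon$ be the entanglement infidelity. With Frobenius norms for operators,
$$\sum_{\mu,g}P(g)\|\chi_{\mu,g}\|^2=1-\varepsilon',\qquad \sum_{\mu,g}P(g)\|E_{\mu,g}\|^2=2\varepsilon'. \tag{A1}$$

*Cutting into cells.* Fix $\mu$, which fixes the list of operations, and drop it from the notation. Divide the lattice into cubic cells of side $\ell=\lceil G^{1/(D+1)}\rceil$. Under a random shift of this grid, an operation straddles cells with probability at most $Dr/\ell$. Choose a shift for which at most $DrG/\ell$ operations do so.

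Let $F$ be the set of slots just before and after these operations. Each cell contains at most $B=\rho\ell^D$ qubits, and
$$|F|+B\le 6DrG/\ell+\rho\ell^D\le t .$$

For $a\in\mathbb F_2^F$, define
$$K_{g,a}=2^{-|F|}\sum_{f\in\mathbb F_2^F}(-1)^{a\cdot f}K_{g+f},$$
and define $\chi_{g,a}$ and $E_{g,a}$ by the same formula. This inserts the projector $|a_i\rangle\langle a_i|$ in each slot $i\in F$. Every straddling operation thereby becomes a product of single-qubit operators. The encoded inputs $|\pm\rangle^{\otimes n}$ are also products. Hence the two vectors $\psi_\pm=K_{g,a}|\pm\rangle$ are products over the cells.

Let $O_j$ be the set of final slots of the output qubits in cell $j$. Let $z_j^\pm$ be the expectation of $Z(O_j)$ in the normalized vector $\psi_\pm$. If both vectors are nonzero and some cell has $z_j^+z_j^-<0$, take the first such cell and put $g'=g+O_j$. Otherwise put $g'=g$.

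Applying $Z(O_j)$ changes none of these expectations. For fixed $a$, the map $g\mapsto g'$ is therefore an involution. It satisfies $P(g)\le p^{-B}P(g')$.

**Lemma 4.** *For all $g$ and $a$,*
$$\|\chi_{g,a}\|^2\le25\left(\|E_{g,a}\|^2+\|E_{g',a}\|^2\right).$$

*Proof.* Suppose not, and rescale so that $\|\chi_{g,a}\|=1$. Both error terms then have norm less than $1/5$, so $4/5<\|\psi_\pm\|<6/5$.

The component of $\psi_\pm$ with $Z_L=\mp1$ has norm less than $1/5$. It thus carries less than $1/16$ of the squared norm. By the product structure,
$$\prod_jz_j^+>7/8,\qquad\prod_jz_j^-<-7/8 .$$
It follows that every $|z_j^\pm|$ exceeds $7/8$, and that some cell has $z_j^+z_j^-<0$. Let $j$ be the cell that defines $g'$.

Let $\Pi=(1\pm Z(O_j))/2$, with the sign of $z_j^+$. Then
$$\|\Pi\psi_+\|>\sqrt{\tfrac{15}{16}}\cdot\tfrac45>\tfrac34,\qquad \|\Pi\psi_-\|<\tfrac14\cdot\tfrac65=\tfrac3{10}.$$
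On the other hand, $\Pi K_{g,a}=(K_{g,a}\pm K_{g',a})/2$. So $W\Pi K_{g,a}=H\otimes\tilde\chi+\tilde E$ with $\|\tilde E\|<1/5$. Both $\|\Pi\psi_+\|$ and $\|\Pi\psi_-\|$ are then within $1/5$ of $\|\tilde\chi\|$. They differ by less than $2/5$, which contradicts $\tfrac34-\tfrac3{10}>\tfrac25$. ∎

*Proof of Theorem 2.* We have $\chi_g=\sum_a\chi_{g,a}$. The Cauchy–Schwarz inequality and Parseval's identity give
$$\|\chi_g\|^2\le2^{|F|}\sum_a\|\chi_{g,a}\|^2,\qquad 2^{|F|}\sum_a\|E_{g,a}\|^2=\sum_f\|E_{g+f}\|^2 .$$
Independence of the flips gives $\sum_fP(g+f)\le p^{-|F|}P(g)$. Combining these facts with Lemma 4 and the involution $g\mapsto g'$, we obtain
$$
\begin{aligned}
\sum_gP(g)\|\chi_g\|^2&\le25\,(1+p^{-B})\sum_gP(g)\sum_f\|E_{g+f}\|^2\\
&\le50\,p^{-t}\sum_gP(g)\|E_g\|^2 .
\end{aligned}
$$
Summing over $\mu$ and using Eq. (A1) yields $1-\varepsilon'\le100\,p^{-t}\varepsilon'$. Hence $\varepsilon\ge\varepsilon'\ge p^t/101$. ∎

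The proof uses only that the two encoded inputs are product states and that $Z_L$ is a product of $Z$ operators. The bound for the Hadamard gate therefore also holds for a logical qubit of any classical phase-flip code, including those of Ref. [7]. One prepares the other logical qubits in $|+\rangle$ and counts their outputs as part of the syndrome register.
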